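\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\def\BZ{\mathbb{Z}} \def\BQ{\mathbb{Q}} \def\BT{\mathbb{T}}
\def\CO{\mathcal{O}} \def\CL{\mathcal{L}} \def\CF{\mathcal{F}}
\def\CG{\mathcal{G}} \def\CK{\mathcal{K}}
\def\fp{\mathfrak{p}} \def\fP{\mathfrak{P}} \def\fl{\mathfrak{l}}
\def\fn{\mathfrak{n}} \def\fm{\mathfrak{m}}
\def\bT{\mathbf{T}} \def\bQ{\mathbf{Q}} \def\bl{\mathbf{l}}
\def\bg{\mathbf{g}} \def\bh{\mathbf{h}} \def\bU{\mathbf{U}}
\DeclareMathOperator{\ord}{ord} \DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\len}{length} \DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob} \DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Char}{char}

\theoremstyle{plain}
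\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Anticyclotomic Iwasawa theory of Hilbert modular forms\\ without residual hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Longo, Wang and Xie obtained one divisibility of the definite anticyclotomic main conjecture for ordinary Hilbert modular forms of low parallel weight, under several conditions on the residual representation. We remove all of these conditions. For every prime $p$ and all even weights the divisibility holds up to a power of $p$. For every odd $p$ it holds integrally for a suitable lattice, and an example shows that it can fail for other lattices. Ordinarity is needed only at the one prime that ramifies in the tower.
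\end{abstract}

Key words: Hilbert modular forms, Selmer groups, anticyclotomic main conjecture, Eisenstein primes.

MSC classification code: 11R23

\section*{Introduction}

A main conjecture of Iwasawa theory predicts that a $p$-adic $L$-function generates the characteristic ideal of a Selmer group. Euler systems give one of the two divisibilities, usually at the price of hypotheses on the Galois representation modulo $p$. This paper shows that, for Hilbert modular forms in the definite anticyclotomic setting, no such hypothesis is necessary.

Bertolini and Darmon \cite{BD05} obtained the Euler system divisibility for elliptic curves over $\BQ$. Their result was extended by Pollack and Weston \cite{PW} and by Chida and Hsieh \cite{CH15}. It was carried over to totally real fields by Longo \cite{Longo}, Van Order \cite{VO} and Wang \cite{Wang}, and Xie \cite{Xie} freed the results of Longo and Wang from Ihara's lemma. Xie's theorem concerns forms of parallel weight $k<p-1$ and level prime to $p$ that are ordinary at all primes above $p$. It assumes three conditions $(\mathrm{CR}^+)$, $(\mathrm{PO})$ and $(\fn^+\text{-}\mathrm{DT})$. These require the residual representation to be irreducible over $F(\sqrt{p^*})$, non-anomalous, and sufficiently ramified.

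Later work weakened some of these conditions. Over $\BQ$ and in weight two, Sweeting \cite{Sw} dispensed with the ramification conditions. The theorem of Liu, Tian and Xiao \cite{LTX} includes the divisibility up to a power of $p$ in parallel weight two, for towers ramified at split primes and under large image assumptions. Lei and Neamti \cite{LN} treat potentially ordinary primes over $\BQ$. For the opposite divisibility see \cite{Wan,BLV,LPV}. In the definite setting all these works assume that the residual representation is irreducible.

Let $F$ be a totally real field and $K$ a totally imaginary quadratic extension of $F$. Let $p$ be \emph{any} prime number and $\fp$ a prime of $F$ above $p$. Let $K_\infty$ be the $\BZ_p^{[F_\fp:\BQ_p]}$-extension of $K$ inside the ring class fields of $\fp$-power conductor, and $\Gamma=\Gal(K_\infty/K)$.

Let $f$ be a Hilbert cuspidal newform of level $\fn$, trivial central character and even weights $k_\sigma\geq2$. We suppose that $\fp\nmid\fn$, that $f$ is ordinary at $\fp$, and that $f$ does not have complex multiplication by $K$ itself. Nothing is assumed at the other primes above $p$. In this introduction we also impose the usual condition
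\begin{quote}
(def) $\fn=\fn^+\fn^-$, where the primes dividing $\fn^+$ split in $K$, and $\fn^-$ is a product of distinct inert primes whose number is congruent to $[F:\BQ]$ modulo $2$.
\end{quote}
Under (def), complex multiplication by $K$ could occur only if $\fn^-=1$ and $K/F$ is unramified at all finite places.

Let $V$ be the self-dual Galois representation of $f$, over a $p$-adic field with ring of integers $\CO$, and let $\bar\rho$ be its semisimplified reduction. For a $G_F$-stable lattice $T\subset V$ put $A=V/T$. The minimal Selmer group $\Sel(K_\infty,A)$ is a module over $\Lambda=\CO[[\Gamma]]$. The $p$-adic $L$-function is the square $L_p(K_\infty,f)=\theta(f)^2\in\Lambda$ of a theta element. The following is \cite[Conjecture 0.1]{Xie}, in our wider setting.

\begin{conj}\label{conj}
$\Sel(K_\infty,A)$ is $\Lambda$-cotorsion, and $\Char_\Lambda\Sel(K_\infty,A)^\vee=(L_p(K_\infty,f))$.
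\end{conj}

We prove the following.

\begin{thm}\label{thm:main} Assume $(\mathrm{def})$.
\begin{enumerate}
\item For every stable lattice $T$ the $\Lambda$-module $\Sel(K_\infty,A)$ is cofinitely generated and cotorsion, and $\Char_\Lambda\Sel(K_\infty,A)^\vee$ divides $(p^aL_p(K_\infty,f))$ for some $a\geq0$.
\item If $p$ is odd, there is a stable lattice $T$ such that
$$\Char_\Lambda\Sel(K_\infty,A)^\vee\ \big|\ (L_p(K_\infty,f))\quad\text{in }\Lambda .$$
In particular this holds for every stable lattice if $\bar\rho$ is irreducible.
\end{enumerate}
\end{thm}

Theorem \ref{thm:general} below is more general: it drops (def), and it allows a twist by any anticyclotomic character of finite order.

\begin{cor}\label{cor:mu}
Assume $(\mathrm{def})$, and let $p$ be odd and prime to the discriminant $D_{K/F}$. Suppose that $\bar\rho$ contains no character of order at most $2$, and is not isomorphic to its twist by the character of $K/F$. Then $\Sel(K_\infty,A)^\vee$ has $\mu$-invariant zero for some stable lattice $T$.
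\end{cor}

The choice of lattice in Theorem \ref{thm:main}(2) cannot be avoided. In Section \ref{sec:example} we exhibit a lattice for which the divisibility is false, so Conjecture \ref{conj} does not hold for arbitrary $T$. We do not prove the opposite divisibility, and for $p=2$ we do not control the exponent $a$.

\vskip 10pt
The proof follows the level raising method of \cite{BD05}, in Howard's bipartite form \cite{How}. We pass to the limit over congruences by ultrafilters, as Sweeting does \cite{Sw}. From \cite{Xie} we take the observation that the form produced by the Second Reciprocity Law need not be primitive, which makes Ihara's lemma unnecessary. As in Nekov\'a\v r's work \cite{Nek}, the Cayley--Hamilton argument of \cite{BLR} replaces multiplicity one at the cost of a constant. Three further ingredients remove the hypotheses.

First, the admissible primes of \cite{BD05} need not exist when the image of $\bar\rho$ is small. We raise the level instead at primes whose Frobenius approximates a complex conjugation. These are Kolyvagin's primes, at which Gross and Parson \cite{GP} studied level raising. They always exist, and each of them can be used with either sign.

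Second, we verify the local conditions at $p$ only in the limit, by Liu's theorem on torsion semistable representations \cite{Liu}. For this reason the weight, and the behaviour of $f$ at the other primes above $p$, play no role. Limits of Kolyvagin classes have been used for non-ordinary local conditions by Loeffler and Zerbes; see \cite{MZ}.

Third, raising the level at two primes multiplies the theta element by an unwanted constant $C$, which is not a unit at Eisenstein primes. We show that $C$ can be divided out when the two signs are opposite (Proposition \ref{prop:second}). We then show that, for the best lattice, pairs of opposite signs suffice to kill the Selmer group. One may have to use two such pairs at a time. This gives Theorem \ref{thm:main}(2).

\section*{Notations}

We write $\widehat F$ for the finite adeles, and a superscript omits the indicated components. The residue field at $v$ has $q_v$ elements. Frobenius elements are arithmetic, and the cyclotomic character has Hodge--Tate weight $1$. We fix a complex conjugation $c\in G_F$ and put $g^c=cgc$.

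We fix an isomorphism $\mathbb C\cong\mathbb C_p$ and a sufficiently large finite extension $E$ of $\BQ_p$, with ring of integers $\CO$ and uniformizer $\varpi$. The finite layers of $K_\infty/K$ are denoted by $K_m$, and $\Gamma_m=\Gal(K_m/K)$. The ring $\Lambda$ has maximal ideal $\fm$ and fraction field $\CK$. Linear duals are denoted by $^*$ and Pontryagin duals by $^\vee$. The group $\Gamma$ acts contragrediently on the dual of a Selmer group.

From now on (def) is not assumed unless we say so.

\section{Automorphic forms and Galois representations}

\subsection{Galois representation attached to $f$}

Let $a_v$ be the eigenvalue of the Hecke operator $T_v$ on the automorphic representation of $\mathrm{PGL}_2$ generated by $f$. The representation $\rho:G_F\to\mathrm{GL}(V)$ has cyclotomic determinant, and $\tr\rho(\Frob_v)=a_v\neq q_v+1$ for $v\nmid p\fn$. Its restriction to $G_K$ is absolutely irreducible, because $f$ has no complex multiplication by $K$. If $\rho$ is induced from a quadratic extension of $F$, then that extension is totally imaginary.

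At primes above $p$ the representation $V$ is potentially semistable with Hodge--Tate weights $k_\sigma/2$ and $1-k_\sigma/2$. At every finite place it is compatible with the local Langlands correspondence \cite{Car2,Tay,Saito,Sk}. The local $L$-factors have no pole at the centre. Hence, for a finite order character $\chi$ of $G_K$ and a finite place $w$ of $K$:
\begin{quote}
$\bullet$ $H^i(K_w,V\otimes\chi)=0$ unless $i=1$ and $w|p$;\\
$\bullet$ if $w|p$, the Bloch--Kato exponential is an isomorphism from the tangent space onto $H^1_f(K_w,V\otimes\chi)=H^1_g(K_w,V\otimes\chi)$.
\end{quote}

Fix a uniformizer $\varpi_\fp$ of $F_\fp$ and put $\varpi_k=\prod_{\sigma:F_\fp\to E}\sigma(\varpi_\fp)^{k_\sigma/2-1}$. That $f$ is ordinary at $\fp$ means that $X^2-a_\fp X+q_\fp$ has a root $\alpha_0$ for which $\alpha=\varpi_k\alpha_0$ is a unit. By weak admissibility $V$ then contains a $G_{F_\fp}$-stable line $V^+$ with Hodge--Tate weights $k_\sigma/2$. We put $V^-=V/V^+$ and define $T^\pm$ and $A^\pm$ accordingly.

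We will use the following theorem twice.

\begin{thm}[Liu \cite{Liu}]\label{thm:liu}
Let $W$ be a $\BZ_p$-lattice with a continuous action of the Galois group of a finite extension of $\BQ_p$. Suppose that every $W/p^j$ is a subquotient of a stable lattice in a semistable representation, with Hodge--Tate weights in an interval independent of $j$. Then $W\otimes\BQ_p$ is semistable.
\end{thm}

\subsection{Gross points and Theta elements}\label{ss:theta}

Let $B$ be a totally definite quaternion algebra over $F$ that contains $K$ and is split at $\fp$. Put $G=B^\times/F^\times$ and $\BT=\widehat K^\times/\widehat F^\times\subset G(\widehat F)$. Write $\CO_{K,\fp}=\CO_{F,\fp}[\vartheta]$. Identify $B_\fp$ with $M_2(F_\fp)$ so that $\vartheta$ becomes an integral matrix whose upper right entry is a unit, and put $\delta=\mathrm{diag}(\varpi_\fp,1)$.

Let $U=\prod U_v$ be an open compact subgroup of $G(\widehat F)$. We require $U_\fp$ to be the image of the group of integral matrices that are upper unipotent modulo $\fp^s$, with $s$ so large that $U_\fp$ is torsion free. Let $\Sigma$ be a finite set of primes containing those that divide $p\fn D_{K/F}$, such that for $v\notin\Sigma$ the group $U_v$ is hyperspecial and contains the image of $\CO_{K,v}^\times$.

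The group $G(F\otimes\BQ_p)$ acts on $L_E=\bigotimes_\sigma(\mathrm{Sym}^{k_\sigma-2}\otimes\det^{1-k_\sigma/2})$, and this action is irreducible on $U_p$. Let $\delta_*$ be the operator $\varpi_k\delta$ on $L_E$. Let $\lambda_0$ be a nonzero $\BT_p$-invariant linear form on $L_E$, and put $\lambda_m=\lambda_0\circ\delta_*^m$. The $\sigma$-component of $\lambda_0$ is the pairing with the $(k_\sigma/2-1)$-th power of $\vartheta-\bar\vartheta$, viewed as a binary quadratic form. Now $\varpi_\fp^m\delta^{-m}(\vartheta-\bar\vartheta)\delta^m$ tends to a nonzero upper triangular nilpotent matrix. So $\lambda_m$ tends to a nonzero form $\lambda$. We have $\lambda\circ\delta_*=\lambda$, and the upper triangular elements of $U_\fp$ multiply $\lambda$ by units.

We consider functions $\varphi:G(F)\backslash G(\widehat F)\to L_E$ with $\varphi(bu)=u_p^{-1}\varphi(b)$ for $u\in U$. On them we have the operators $T_v$ for $v\notin\Sigma$, and
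$$(\bU\varphi)(b)=\sum_{u\in U_\fp/(U_\fp\cap\delta U_\fp\delta^{-1})}u\,\delta_*\,\varphi(bu\delta).$$

\begin{defn}
Such a function $\varphi$ is a \emph{test form} if $T_v\varphi=a_v\varphi$ for $v\notin\Sigma$, $\bU\varphi=\alpha\varphi$, and the continuous function $\phi=\lambda\circ\varphi$ takes values in $\CO$.
\end{defn}

A test form takes values in the lattice $L=\{x\in L_E:\lambda(ux)\in\CO\text{ for all }u\in U_p\}$. This lattice is stable under $U_p$. It is also stable under $\delta_*$, because each element of $U_\fp$ is an upper triangular element times a lower unipotent element $n$, and $\delta^{-1}n\delta\in U_\fp$. For large $m$ we have $\lambda_m(L)\subset\CO$, and we only consider such $m\geq s$.

Put $\CG=K^\times\backslash\BT/(\BT^\fp\cap U)$. By class field theory $\CG$ is a quotient of $G_K$. Its torsion subgroup $\Delta$ is finite, and $\CG/\Delta=\Gamma$. The group $W_m=\BT_\fp\cap\delta^mU_\fp\delta^{-m}$ is the image of $(\CO_{F,\fp}+\fp^m\CO_{K,\fp})^\times$. It embeds in $\CG$, since $U_\fp$ is torsion free. With $\CG_m=\CG/W_m$ we define
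\begin{equation}\label{eq:theta}
\Theta_m(\varphi)=\alpha^{-m}\sum_{a\in\CG_m}\lambda_m\big(\varphi(a\delta^m)\big)[a]\in\CO[\CG_m].
\end{equation}
As $y$ runs over $\CO_F/\fp$, the elements $w=1+y\varpi_\fp^m\vartheta$ represent $W_m/W_{m+1}$, and their conjugates $\delta^{-m}w\delta^m$ represent the cosets in the definition of $\bU$. Therefore
\begin{equation}\label{eq:norm}
\sum_{w\in W_m/W_{m+1}}\lambda_{m+1}\big(\varphi(aw\delta^{m+1})\big)=\lambda_m\big((\bU\varphi)(a\delta^m)\big),
\end{equation}
and the $\Theta_m(\varphi)$ define an element of $\CO[[\CG]]$.

Fix a character $\nu:\CG\to\CO^\times$ of finite order, and let $\Psi:\CG\to\Lambda^\times$ be the character $a\mapsto\nu(a)[a]$. We write $\theta(\varphi)\in\Lambda$ for the image of $\varprojlim\Theta_m(\varphi)$ under $\Psi$. The Selmer group in the next statement is defined in Section \ref{ss:selmer}.

\begin{thm}\label{thm:general}
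Let $\varphi$ be a test form with $\theta(\varphi)\neq0$. For every stable lattice $T$ the module $X=\Sel(K_\infty,A\otimes\nu)^\vee$ is finitely generated and torsion over $\Lambda$, and $\Char_\Lambda X$ divides $\theta(\varphi)^2$ in $\Lambda[1/p]$. If $p$ is odd and $T$ minimizes the $\mu$-invariant of $X$, then the divisibility holds in $\Lambda$.
\end{thm}

Under (def) we make the following choices. The algebra $B$ has discriminant $\fn^-$, the group $U^\fp$ comes from an Eichler order of level $\fn^+$ containing $\CO_K$, and $\nu=1$. The form $\varphi$ is the ordinary $\fp$-stabilization of the Jacquet--Langlands transfer of $f$, scaled so that $\phi$ is $\CO$-valued and nonzero modulo $\varpi$. We put $\theta(f)=\theta(\varphi)$. Up to the normalizing constant this is the theta element of \cite{CH16,Hun,Wang,Xie}. Our scaling is the one for which the divisibility is strongest among test forms.

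\subsection{Nonvanishing of Theta elements}

The argument of this subsection is that of \cite{Vat,CV07,CH16,Hun}. We include it because we need it for all weights and all $p$.

For an open compact subgroup $U'$ let $F(U')$ be the class field of the finite group
$$\widehat F^\times/F_+^\times\widehat F^{\times2}\Nrd(U'^p).$$
Let $\BT^0$ be the maximal compact subgroup of $\BT^\fp$, and put
$$\Delta_1=\BT^0/(\BT^\fp\cap U),\qquad U_1=\bigcap_{\tau\in\Delta_1}\tau U\tau^{-1},\qquad \phi_1(b)=\sum_{\tau\in\Delta_1}\nu(\tau)\phi(b\tau).$$

\begin{prop}\label{prop:nonzero}
Let $v,v'\notin\Sigma$, with $v$ completely split in $F(U_1)$ and $v'$ inert in $K$. Put $\beta=a_{v'}(a_v-q_v-1)$.
\begin{enumerate}
\item If $\varpi^j$ divides $\theta(\varphi)$, then it divides $\beta\phi_1$. In particular $\phi_1\neq0$ implies $\theta(\varphi)\neq0$.
\item Assume $(\mathrm{def})$. Then $\theta(f)\neq0$. If $p$ is prime to $D_{K/F}$ and $\beta$ is a unit, then $\varpi\nmid\theta(f)$.
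\end{enumerate}
\end{prop}

\begin{proof}
(1) The group $\BT^\fp/(\BT^\fp\cap U)$ embeds in $\CG$, and its torsion subgroup is $\Delta_1$. So representatives $\tau_1,\dots,\tau_r\in\BT$ of $\Delta/\Delta_1$ are distinct modulo $K^\times\BT^\fp$. If $\varpi^j|\theta(\varphi)$, then (\ref{eq:theta}) shows that for large $m$ and all $a\in\BT$
$$\sum_i\nu(\tau_i)\phi_1(\tau_ia\delta^m)\equiv0\pmod{\varpi^j}.$$
Shrink $U_1$ at $p$ to a group $U'$ that fixes $\phi_1$ modulo $\varpi^j$. By Cornut and Vatsal \cite[Corollary 2.10]{CV05}, for large $m$ the set of tuples $(\tau_ia\delta^m)_i$, $a\in\BT$, is a union of fibres of
$$\Nrd:\big(G(F)\backslash G(\widehat F)/U'\big)^r\to\big(\widehat F^\times/F_+^\times\widehat F^{\times2}\Nrd U'\big)^r .$$
Fix such an $m$, and let $\Omega$ be the set of $b$ with $\Nrd b\in\varpi_\fp^mF_+^\times N_{K/F}\widehat K^\times$. Varying only the first coordinate, we see that $\phi_1$ is constant modulo $\varpi^j$ on every fibre of $\Nrd$ that meets $\Omega$. The correspondence $T_v$ preserves the fibres, so $(a_v-q_v-1)\phi_1\equiv0$ on $\Omega$. The correspondence $T_{v'}$ sends the complement of $\Omega$ into $\Omega$, so $\beta\phi_1\equiv0$ everywhere. Since $f$ has no complex multiplication by $K$, we can choose $v'$ with $\beta\neq0$.

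(2) Here $\phi_1=\prod_u(1+\tau_u)\phi$, where $u\neq\fp$ runs over the primes ramified in $K$, and $\tau_u$ is a uniformizer of $K_u$. The group $G(F_u)$ is generated by $U_u$ and $\tau_u$. So the spherical vector at $u$ is not an eigenvector of $\tau_u$, and $\phi_1\neq0$.

For the last assertion apply the factors $1+\tau_u$ one at a time modulo $\varpi$. If one of them kills a nonzero function $\phi'$, then $G(F_u)$ acts on $\phi'$ by a character. By strong approximation $\phi'$ factors through $\Nrd$. It is then killed by $a_v-q_v-1$, a contradiction.
\end{proof}

\subsection{Admissible primes}\label{ss:adm}

Fix a prime $v_0\notin\Sigma$ that splits completely in $F(U)$, and put
$$S=\Sigma\cup\{v_0\},\qquad t=T_{v_0}-q_{v_0}-1,\qquad \eta=a_{v_0}-q_{v_0}-1\neq0 .$$
Let $\mathscr R$ be the image of $\CO[G_F]$ in $\End V$. It is an order.

\begin{defn}
A prime $\fl\notin S$, together with a place of $\overline F$ above it, is \emph{$N$-admissible} if $\Frob_\fl$ and $c$ have the same image in $\Gal(KF(U)/F)$ and in $\mathscr R/p^N$. It is \emph{signed} if we have also chosen $\varepsilon_\fl\in\{\pm1\}$.
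\end{defn}

Such a prime is inert in $K$ and satisfies $a_\fl\equiv q_\fl+1\equiv0\pmod{p^N}$. The group $G_{K_\fl}$ acts trivially on $T_N=T/p^N$ and has trivial image in $\CG$.

Let $e_\pm^*$ be generators of the $\pm1$-eigenspaces of $c$ in $T^*$, and let $e_\pm$ be the dual basis of $V$. Then $2e_\pm\in T$, and $e_+,e_-$ is a basis of $T$ if $p$ is odd.

\section{Selmer groups}

In this section $\fP$ is a height one prime of $\Lambda$ with $2\notin\fP$. We put $R=\Lambda_\fP$ and write $\ord$ for its valuation.

\subsection{Basic properties of Selmer groups}\label{ss:selmer}

\begin{defn}
$\Sel(K_\infty,A\otimes\nu)$ is the group of classes in $H^1(K_\infty,A\otimes\nu)$ whose restriction at each place $w$

$\bullet$ vanishes, if $w\nmid p$;

$\bullet$ comes from $H^1(K_{\infty,w},A^+\otimes\nu)$, if $w|\fp$;

$\bullet$ lies in the limit $\varinjlim_mH^1_f(K_{m,w},A\otimes\nu)$ of the Bloch--Kato subgroups, if $w|p$ and $w\nmid\fp$.
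\end{defn}

Suppose that $\nu=1$, that $f$ is ordinary at $w$ and that $H^0(K_w,A^-)=0$, which is the situation of \cite{Wang,Xie}. Then $H^1(K_{m,w},A^+)$ is divisible, and the third condition takes the same form as the second. So we recover the minimal Selmer group of \cite{Wang}.

Put $\bT=T\otimes_\CO\Lambda(\Psi)$. By Shapiro's lemma $H^1(K_\infty,A\otimes\nu)=H^1(K,\bT\otimes\Lambda^\vee)$. As $\Psi^c=\Psi^{-1}$, the $G_F$-module $\mathrm{Ind}_K^F\bT=T\otimes\mathrm{Ind}_K^F\Psi$ has a perfect alternating pairing with values in $\Lambda(1)$. For each prime $v$ of $F$ we obtain a symmetric $\Lambda$-bilinear pairing $\langle\,,\rangle$ on
$$P_v=\bigoplus_{w|v}H^1(K_w,\bT),$$
which is nondegenerate over $\CK$. Local duality also identifies $P_v^\vee$ with $\bigoplus_{w|v}H^1(K_w,\bT\otimes\Lambda^\vee)$.

Let $\CF_v\subset P_v$ be the annihilator of the local condition at $v$. Thus $\CF_v=P_v$ for $v\nmid p$, and $\CF_\fp$ is the kernel of the map to $\bigoplus_w H^1(K_w,\bT^-)$. For the other $v|p$, the module $\CF_v$ consists of those $x$ whose specialization $x(\chi)$ lies in $H^1_f(K_v,V\otimes\nu\chi)$ for every character $\chi$ of $\Gamma$ of finite order.

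\begin{lem}\label{lem:lag}
$\CF_v\otimes R$ is its own orthogonal complement in $P_v\otimes R$. If $v|p$, it contains every $x\in P_v$ such that $x(\chi)\in H^1_g$ for all $\chi$ of finite order.
\end{lem}

\begin{proof}
If $v\nmid p$, then $P_v$ is torsion and there is nothing to prove. Let $v|p$. Elements of $\CF_v$ specialize into $H^1_g=H^1_f$ at all $\chi$ of finite order; for $v=\fp$ this holds because the Hodge--Tate weights of $V^+$ are positive. The groups $H^1_f$ are isotropic, and an element of $\Lambda$ that vanishes at all such $\chi$ is zero. Hence $\CF_v$ is orthogonal to itself and to every $x$ as in the statement. It remains to show that $\CF_v\otimes R$ is saturated, and that each component $\CF_w$ has rank at least $[K_w:\BQ_p]$, which is half the rank of $H^1(K_w,\bT)$.

Let $w|\fp$. The rank is given by the local Euler characteristic formula. For saturation it suffices that $H^1(K_w,\bT^-)\otimes R$ be torsion free, and this holds if $G_{K_w}$ acts nontrivially on $\bT^-/\fP$. Suppose that it acts trivially. The image of $G_{K_w}$ in $\Gamma$ is open, so $\fP\neq(\varpi)$, and $\chi=\Psi\bmod\fP$ takes values in a finite extension of $E$. This character is de Rham at $w$, hence at the conjugate of $w$, and it is finitely ramified elsewhere. It therefore comes from an algebraic Hecke character, which has weight $0$ because $\chi\chi^c=1$. But $V^-$ is not of weight $0$, since $\fp\nmid\fn$.

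Let $w\nmid\fp$, so that $K_\infty/K$ is unramified at $w$. Choose a finite extension $K'/K_w$ over which $V\otimes\nu$ is semistable. Let $x\in\CF_w$, and let $\chi$ be any continuous character of $\Gamma$ with values in a finite extension of $E$. Modulo $p^j$ it factors through some $\Gamma_m$. The extension defined by $x(\chi)$ modulo $p^j$ is therefore, after extending scalars, a quotient of the extension defined by $x$ over $\CO[\Gamma_m]$. The latter is semistable over $K'$. By Theorem \ref{thm:liu}, $x(\chi)\in H^1_g$.

Now let $ax\in\CF_w$ with $0\neq a\in\Lambda$. A character $\chi$ of finite order is a limit of characters $\chi_i$, with values in the same field, such that $a(\chi_i)\neq0$. We have just seen that the extensions $x(\chi_i)$ are semistable over $K'$. By Theorem \ref{thm:liu} so is $x(\chi)$. Thus $x\in\CF_w$.

For the rank, let $D$ be a lattice in the tangent space of $V\otimes\nu$ over $K_w$. The exponential is the connecting map obtained by tensoring $V\otimes\nu$ with the exact sequence of Banach spaces
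$$0\to\BQ_p\to\mathrm{Fil}^{-r}B_{\mathrm{cris}}^{\varphi=1}\to\mathrm{Fil}^{-r}B_{\mathrm{dR}}/B_{\mathrm{dR}}^+\to0\qquad(r\gg0).$$
The image of $D\otimes\CO_{K_w^{\mathrm{ur}}}$ in the third term is bounded. By the open mapping theorem there is an integer $b$, independent of $m$, such that $p^b\exp$ embeds $D\otimes_{\CO_{K_w}}\CO_{K_m\otimes K_w}$ into $H^1_f(K_m\otimes K_w,T\otimes\nu)$ modulo torsion. The source is free of rank $[K_w:\BQ_p]$ over $\CO[\Gamma_m]$, and the trace maps are surjective. Passing to the inverse limit gives the required rank.
\end{proof}

Let $H\subset G_K$ be the subgroup that acts trivially on $T$, on $\Lambda(\Psi)$ and on $F(U)$. It is normal in $G_F$.

\begin{lem}\label{lem:infl}
Some element of $\Lambda\smallsetminus\fP$ kills $H^0(G_K/H,\bT\otimes M)$ and $H^1(G_K/H,\bT\otimes M)$ for all $\Lambda$-modules $M$ of finite length.
\end{lem}

\begin{proof}
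The Lie algebra of $\rho(G_F)$ is a semisimple $G_F$-module on which the trace is nonzero. So it contains an invariant element of nonzero trace, which is a scalar. Hence some $z\in G_K$ acts on $V$ by a scalar $u$ of infinite order. Then $zz^c$ is central in $G_K/H$ and acts on $\bT$ by $u^2$. Thus $u^2-1$ kills all cohomology groups, which settles the case $\fP\neq(\varpi)$.

By Shapiro's lemma the groups $H_j(G_K/H,\bT^*)$ are homology groups of the compact $p$-adic Lie group $G_{K_\infty}/H$ with coefficients in $(T\otimes\nu)^*$. For $j=0,1$ they are finitely generated over $\CO$, so they are killed by an element outside $(\varpi)$. The case $\fP=(\varpi)$ follows by universal coefficients.
\end{proof}

\subsection{Patched Selmer groups}

We adapt the formalism of \cite{Sw}. Fix a non-principal ultrafilter on the positive integers. ``For most $i$'' means for all $i$ in some member of it. An \emph{ultraprime} $\bl$ of sign $\varepsilon$ is a sequence of primes $\fl_i$ of sign $\varepsilon$ such that, for each $N$, the prime $\fl_i$ is $N$-admissible for most $i$. A \emph{level} $\bQ$ is a finite set of ultraprimes whose terms are distinct for most $i$, and $Q_i$ is the set of $i$-th terms. The notation $\bQ\bl$ for $\bQ\cup\{\bl\}$ always presupposes that this is a level with one more element.

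For a $\Lambda$-module $M$ of finite length, the orders of the groups $H^j(G_{K,S\cup Q_i},\bT\otimes M)$ are bounded independently of $i$. So their ultraproduct $H^j_\bQ(M)$ is finite. Put
$$H_\bQ=\Big(\varprojlim_jH^1_\bQ(\Lambda/\fm^j)\Big)\otimes R,\qquad Y_\bQ=\Big(\varinjlim_{M\subset\Lambda^\vee}H^1_\bQ(M)\Big)^\vee\otimes R .$$
For $\bl\in\bQ$ we define $P_\bl$ from the groups $H^1(K_{\fl_i},\bT/\fm^j)$ in the same way as $H_\bQ$. Put $P=\bigoplus_{v\in S}(P_v\otimes R)\oplus\bigoplus_{\bl\in\bQ}P_\bl$. Ultraproducts and inverse limits of finite groups are exact. So Poitou--Tate duality gives an exact sequence
\begin{equation}\label{eq:PT}
H_\bQ\xrightarrow{\ \res\ }P\xrightarrow{\ \iota\ }Y_\bQ .
\end{equation}
A class with coefficients in $\bT$ and an element of $\Lambda^\vee$ determine a class with coefficients in $\bT\otimes\Lambda^\vee$. This gives a map $H_\bQ\to\Hom(Y_\bQ,R)$. By functoriality of the cup product it satisfies $\kappa(\iota x)=\langle\res\kappa,x\rangle$.

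\begin{lem}
$Y_\bQ$ is finitely generated over $R$, and $H_\bQ=\Hom(Y_\bQ,R)$.
\end{lem}

\begin{proof}
The cohomology of $G_{K,S\cup Q_i}$ with coefficients in $\bT\otimes M$ is computed, functorially in $M$, by $C_i\otimes M$, where $C_i$ is a minimal complex of finite free $\Lambda$-modules in degrees $0,1,2$ (see \cite[\S4.2]{NekSC}). The ranks are bounded, so they are constant for most $i$. Since $\Lambda$ is compact, the differentials converge along the ultrafilter to those of a complex $C_\infty$. For each $M$ we have $C_\infty\otimes M=C_i\otimes M$ for most $i$. Hence $H_\bQ=H^1(C_\infty\otimes R)$ and $Y_\bQ=H_1(C_\infty^*\otimes R)$. By Lemma \ref{lem:infl} we have $H_0(C_\infty^*\otimes R)=0$, and the assertion follows.
\end{proof}

For an $N$-admissible prime $\fl$ we have $H^1(K_\fl,\bT/p^N)=\Hom(K_\fl^\times,\bT/p^N)$. We evaluate such a homomorphism at a uniformizer of $F_\fl$ and at a generator of the roots of unity in $K_\fl$. In the limit this identifies $P_\bl$ with the module of pairs $(u,u')$ of elements of $T\otimes R$, the unramified classes being those with $u'=0$. The formula for the tame symbol shows that, up to a unit,
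$$\langle(u,u'),(w,w')\rangle=u\wedge cw'+w\wedge cu' .$$
If $\bl$ has sign $\varepsilon$, we put
$$\CF_\bl=R(e_{-\varepsilon},0)\oplus R(0,e_{-\varepsilon}),\qquad\partial_\bl(u,u')=e^*_{-\varepsilon}(u'),\qquad v_\bl(u,u')=e^*_\varepsilon(u).$$
The submodule $\CF_\bl$ is its own orthogonal complement. Define $x_\bl,y_\bl\in P_\bl$ by $\partial_\bl=\langle\cdot,x_\bl\rangle$ and $v_\bl=\langle\cdot,y_\bl\rangle$. They are unit multiples of $(e_\varepsilon,0)$ and $(0,e_{-\varepsilon})$ respectively. We use the same letters for their images under $\iota$.

Let $X_\bQ$ be the quotient of $Y_\bQ$ by the images of the $\CF_v\otimes R$ for $v\in S$ and of the $\CF_\bl$ for $\bl\in\bQ$. Then $X_\emptyset=X\otimes R$. By Lemma \ref{lem:lag}, $\Hom(X_\bQ,R)$ consists of the classes in $H_\bQ$ whose restrictions lie in these local submodules.

The module $Y_\bQ$ is the quotient of $Y_{\bQ\bl}$ by the unramified classes at $\bl$. So $y_\bl$ has an image in $Y_\bQ$. Let $Z$ be defined like $X_{\bQ\bl}$, but with $R(e_{-\varepsilon},0)$ in place of $\CF_\bl$. Then
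$$X_\bQ=Z/x_\bl,\qquad X_{\bQ\bl}=Z/y_\bl .$$

\begin{lem}\label{lem:step}
Let $\{\xi,\zeta\}=\{x_\bl,y_\bl\}$, and let $\kappa:Z/\zeta\to R$ be a surjection with $\kappa(\xi)\neq0$. Then $\zeta$ is a torsion element of $Z$, and $\mathrm{rank}\,Z/\zeta=\mathrm{rank}\,Z/\xi+1$. If $Z/\xi$ is torsion, then the submodule $R\zeta$ of $Z$ has length $\ord\kappa(\xi)$, and
$$\len Z/\xi=\len(Z/\zeta)_{\mathrm{tors}}+2\ord\kappa(\xi).$$
\end{lem}

\begin{proof}
Let $\mathcal S\subset P$ be the sum of the local submodules that define $Z$. Then $\mathcal S^\perp=\mathcal S\oplus R\xi\oplus R\zeta$. The elements $\xi$ and $\zeta$ are isotropic, and $\langle\xi,\zeta\rangle$ is a unit. A class $\kappa'\in H_\bQ$ factors through $Z$ exactly when $\res\kappa'\in\mathcal S^\perp$. So by (\ref{eq:PT}) the relations between $\xi$ and $\zeta$ in $Z$ are precisely
$$\kappa'(\zeta)\xi+\kappa'(\xi)\zeta=0,\qquad\kappa'\in\Hom(Z,R).$$
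Taking $\kappa'=\kappa$ shows that $\zeta$ is torsion. Since $\xi$ is not torsion, the statement on ranks follows. If $Z/\xi$ is torsion, then $\kappa$ generates $\Hom(Z,R)$, and so $R\zeta\cong R/\kappa(\xi)$. Finally $\len Z/\xi=\len Z_{\mathrm{tors}}+\ord\kappa(\xi)$ and $(Z/\zeta)_{\mathrm{tors}}=Z_{\mathrm{tors}}/R\zeta$.
\end{proof}

\begin{prop}\label{prop:cheb}
There are additive subgroups $Y^+,Y^-\subset Y_\bQ$ with the following properties.
\begin{enumerate}
\item Each element of $Y^\varepsilon$ is equal to $y_\bl$ for an ultraprime $\bl$ of sign $\varepsilon$, which can be chosen to avoid any finite set of ultraprimes.
\item $Y^+\cup Y^-$ generates $Y_\bQ$.
\item $Y^\varepsilon$ spans $Y_\bQ\otimes\CK$. It generates $Y_\bQ$ if $\fP=(\varpi)$ and the line spanned by $e_{-\varepsilon}$ in $T/\varpi$ is not $G_F$-stable.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M\subset\Lambda^\vee$ be finite and $s=(s_i)\in H^1_\bQ(M)$. The restriction of $s_i$ to $H$ is a $G_K$-equivariant homomorphism. For a sequence $(h_i)$ in $H$ consider
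$$e^*_\varepsilon\big(s_i((ch_i)^2)\big)=e_\varepsilon^*\big(s_i(h_i^c)+s_i(h_i)\big)\in M .$$
Taking the limit and evaluating at $1\in\Lambda$, we obtain an element of $Y_\bQ$ that depends additively on $(h_i)$. Let $Y^\varepsilon$ be the group of these elements. For (1), use Chebotarev's theorem to choose $\fl_i$ with Frobenius $ch_i$ in a finite Galois extension that contains $KF(U)$ and splits both $\mathscr R/p^i$ and all classes in $H^1(G_{K,S\cup Q_i},\bT\otimes(\Lambda/\fm^i)^\vee)$.

Let $I$ be a nonempty set of signs, and let $\mathfrak Q$ be $\fP$ or $0$, with residue field $k$. Suppose that $s$ is annihilated by the $\Lambda$-span of the above elements with $\varepsilon\in I$. Then for most $i$ we have $e^*_\varepsilon(s_i(h)+s_i(h^c))=0$ for all $h\in H$ and $\varepsilon\in I$. Replacing $h$ by $ghg^{-1}$, we see that $(s_i(h),s_i(h^c))$ is killed by all the linear forms
$$(u,u')\mapsto e_\varepsilon^*\big(\Psi(g)\rho(g)u+\Psi(g)^{-1}\rho(g^c)u'\big),\qquad g\in G_K,\ \varepsilon\in I .$$
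Let $W\subset(T\otimes k)^2$ be their common kernel over $k$. It is a subrepresentation of $\Psi\rho\oplus\Psi^{-1}\rho^c$. If $W=0$, then a fixed element of $\Lambda\smallsetminus\mathfrak Q$ kills $s_i|_H$. By Lemma \ref{lem:infl} another such element kills $s$. Dually, the $Y^\varepsilon$ with $\varepsilon\in I$ generate after localization at $\mathfrak Q$. So it suffices to prove $W=0$ in each case.

Let $\mathfrak Q$ be $0$ or $(\varpi)$. Nontrivial elements of $\Gamma$ are then transcendental in $k$ over the coefficient field, so $\Psi\rho$ and $\Psi^{-1}\rho^c$ have no common constituent. Hence $W=W_1\oplus W_2$, where the $W_j$ are $G_K$-stable and killed by $e_\varepsilon^*$ for $\varepsilon\in I$. If $W\neq0$, then $I=\{\varepsilon\}$, and the line spanned by $e_{-\varepsilon}$ is stable under $G_K$ and $c$. This proves (3), and (2) for $\fP=(\varpi)$.

Let $\mathfrak Q=\fP\neq(\varpi)$ and $I=\{\pm1\}$. Then $W$ lies in $\{u+u'=0\}$. If $W\neq0$, then equality holds by irreducibility, and so $\rho(g^c)=\Psi(g)^2\rho(g)$ over $k$. Taking determinants gives $\Psi^4=1$ in $k$. Thus $\rho(c)$ commutes with the image of an open normal subgroup of $G_F$. This image is not scalar, because the Hodge--Tate weights are distinct. Hence $G_F$ permutes the two eigenlines of $c$, and $\rho$ is induced from a quadratic extension fixed by $c$. This is impossible, as such an extension must be totally imaginary.
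\end{proof}

\section{Euler system of Heegner points}

\subsection{Shimura curves}

Let $Q$ be a finite set of signed $N$-admissible primes. Let $B_Q$ be obtained from $B$ by changing the invariants at the primes of $Q$, and also at a fixed real place if $\#Q$ is odd. Fix an embedding $K\subset B_Q$. Identify the completions of the various $B_Q$, compatibly with $K$, wherever their invariants agree. Let $U_Q$ be obtained from $U$ by replacing $U_\fl$, for $\fl\in Q$, by the image of the units of the maximal order of $B_{Q,\fl}$.

Let $M_Q$ be the Shimura variety of level $U_Q$ for $B_Q^\times/F^\times$. It is a finite set if $\#Q$ is even, and a smooth projective curve over $F$ if $\#Q$ is odd. We then call $Q$ even or odd. As $U_\fp$ is torsion free, $L$ defines a local system $\CL$ on $M_Q$. Put $\CL_N=\CL/p^N$. Its cohomology carries the commuting operators $T_v$ $(v\notin\Sigma\cup Q)$, $\bU$ and $w_\fl$ $(\fl\in Q)$, where $w_\fl$ is the involution given by a uniformizer of $B_{Q,\fl}$.

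Let $Q$ be odd and $\overline M=M_Q\otimes\overline F$. The points $[z_0,b]$, where $z_0\in\mathbb C\smallsetminus\mathbb R$ is fixed by $K^\times$, are the CM points. Of the two choices for $z_0$ we take the one for which $G_K$ acts on them through our reciprocity map rather than its inverse. We collect some known facts; see \cite{Car1,Car2,Var}, \cite[\S5]{Zhang}, \cite[\S3]{CV05} and \cite[\S1]{Nek}.

\vskip 5pt
\noindent(S1) The geometric components of the tower of curves are described by the reduced norm, and $G_F$ acts on them through the reciprocity map. Over $\overline E$, the representation $H^1(\overline M,\CL)\otimes\overline E$ is a sum of duals of the Galois representations of Hilbert newforms of weights $(k_\sigma)$ whose transfers have $U_Q$-fixed vectors, compatibly with the operators $T_v$.

\vskip 5pt
\noindent(S2) At $v\notin\Sigma\cup Q$ the curve $M_Q$ has a smooth projective model. If $v=\fl$ is inert in $K$, its set of supersingular points is $M_{Q\fl}$, and Frobenius acts on this set as $w_\fl$. For $b$ with $b_\fl=1$, the point $[z_0,b]$ is rational over $K_\fl$ and reduces to $a_0b$, where $a_0\in\BT$ is independent of $b$.

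\vskip 5pt
\noindent(S3) (\v Cerednik--Drinfeld.) At $\fl\in Q$ the curve has a regular semistable projective model. Over the residue field of $K_\fl$, the special fibre is a union of projective lines that meet at rational points. The lines are indexed by $M_{Q\smallsetminus\fl}\times\BZ/2\BZ$, and $(b,j)$ meets the $q_\fl+1$ lines $(b',j+1)$ with $b'\in T_\fl b$, counted with multiplicity. Frobenius and $w_\fl$ induce the same involution of the dual graph, which sends $(b,j)$ to $(b,j+1)$. For $b$ with $b_\fl=1$, the point $[z_0,b]$ is rational over $K_\fl$ and reduces to the line $(a_0b,0)$, where $a_0\in\BT$ is independent of $b$.

\vskip 5pt
The descriptions (S2) and (S3) hold at all smaller levels away from the given prime, with \'etale transition maps and compatibly with the Hecke action. So $\CL$, and the Hecke operators away from that prime, extend to the models.

By (S1), sections of $\CL\otimes M$ or $\CL^*\otimes M$ over $\overline M$, for a torsion $\CO$-module $M$, are functions on $\Gal(F(U)/F)$. On them $T_v$ acts as $q_v+1$ times the translation by $\Frob_v$, and both $w_\fl$ and $\Frob_\fl$ act as the translation by $\Frob_\fl$. Using Poincar\'e duality we obtain:
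\begin{equation}\label{eq:eis}
\begin{array}{l}
t\text{ kills }H^0(\overline M,\CL\otimes M),\ H^2(\overline M,\CL)\text{ and }H^1(\overline M,\CL)_{\mathrm{tors}},\\
\text{and likewise with }\CL^*\text{ in place of }\CL.
\end{array}
\end{equation}

\subsection{Admissible forms}

\begin{defn}
An \emph{eigenclass} is a class on which $T_v=a_v$ for $v\notin\Sigma\cup Q$, $\bU=\alpha$, and $w_\fl=\varepsilon_\fl$ for $\fl\in Q$. For even $Q$, a \emph{$(Q,N)$-admissible form} is an eigenclass $g\in H^0(M_Q,\CL_N)$. For odd $Q$, it is a class $h=2\eta^2h_0$, where $h_0\in H^1(M_Q,\CL_N\otimes T)$ is an eigenclass in the \'etale cohomology of the curve over $F$.
\end{defn}

We do not ask these forms to be nonzero modulo $\varpi$. For even $Q$, formula (\ref{eq:theta}) defines $\theta(g)\in\Lambda/p^N$.

For odd $Q$, the Galois set $\CG_m$ defines a finite \'etale $K$-scheme $Z_m$, and $a\mapsto[z_0,a\delta^m]$ is a morphism $Z_m\to M_Q\otimes K$. The form $\lambda_m$ is invariant under $\delta^{-m}\BT_p\delta^m$, so it maps the pullback of $\CL$ to the constant sheaf. Put
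$$\kappa_m(h)=\alpha^{-m}\lambda_m(h|_{Z_m})\in H^1(Z_m,T_N)=H^1(K,T_N\otimes\CO[\CG_m]).$$
The coset computation behind (\ref{eq:norm}) shows that these classes are compatible. Applying $\Psi$ we obtain $\kappa(h)\in H^1(K,\bT/p^N)$. At an admissible prime $\fl$ the scheme $Z_m$ splits over $K_\fl$. There $\kappa_m(h)$ is given by the sum (\ref{eq:theta}), with the values of $\varphi$ replaced by the pullbacks of $h$ to the CM points.

A \emph{patched form} of level $\bQ$ is a sequence of $(Q_i,N_i)$-admissible forms, defined for most $i$, with $N_i\to\infty$ along the ultrafilter. We are free to decrease the $N_i$ as long as this condition persists. Taking limits defines $\theta(\bg)\in\Lambda$ for even $\bQ$, and $\kappa(\bh)$ for odd $\bQ$.

\begin{prop}\label{prop:sel}
If $\bh$ is a patched form of odd level $\bQ$, then $\kappa(\bh)\in\Hom(X_\bQ,R)$.
\end{prop}

\begin{proof}
Let $h=2\eta^2h_0$ be a $(Q,N)$-admissible form.

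\emph{Primes $v\notin S\cup Q$.} The residue of $h_0$ along the special fibre of the smooth model is a global section of $\CL_N\otimes T(-1)$. By (\ref{eq:eis}) it is killed by $t$. So $\eta h_0$ extends, uniquely, to the model, and $\kappa(h)$ is unramified at $v$. Hence $\kappa(\bh)\in H_\bQ$.

\emph{Primes $\fl\in Q$.} Put $\varepsilon=\varepsilon_\fl$ and $y=e_\varepsilon^*(h_0)\in H^1(M_Q\otimes K_\fl,\CL_N)$. Both Frobenius and $w_\fl$ multiply $y$ by $\varepsilon$, so their product $\Phi$ fixes $y$. The residues of $y$ along the lines $D$ of the special fibre lie in $\bigoplus_DH^0(D,\CL_N(-1))$. By (S3), $\Phi$ acts on this group by $q_\fl^{-1}=-1$. So $2y$ has no residues, and it extends to the model.

The restriction of $2y$ to a line $D$ comes from the residue field. By evaluation at Frobenius it is therefore a section of the constant sheaf $\CL_N|_D$. These sections agree at the nodes, so they form a global section, which is killed by $t$. Thus $2\eta y$ is trivial on every line, and its pullback to every $K_\fl$-point vanishes. So $e_\varepsilon^*(\res_\fl\kappa(h))=0$. In the limit this is the condition $\CF_\bl$.

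\emph{Primes $w|p$.} By Lemma \ref{lem:lag} it suffices to show that $\res_w\kappa(\bh)(\chi)\in H^1_g$ for a given $\chi$ of finite order. Extend scalars so that $\chi$ takes values in $\CO$, and choose $m$ such that $\nu\chi$ factors through $\CG_m$. The forms in (S1) have bounded level at $p$, so they have only finitely many inertial types there. Hence there is a finite extension $K'/K_w$, independent of $Q$ and $N$, over which $Z_m$ splits and over which $V$ and all representations in (S1) are semistable.

Over $K'$ the class $\kappa(h)(\chi)$ is the value $h(z)$ of $h$ on a zero-cycle $z$ with coefficients in $\CL^*$. As $t$ is self-adjoint, $h(z)=(2th_0)(tz)$. By (\ref{eq:eis}) the cycle $tz$ is homologically trivial. Its Abel--Jacobi class is an extension
$$0\to J\to\mathscr E\to\CO\to0,\qquad J=H^1(\overline M,\CL^*(1)),$$
pulled back from the Gysin sequence for $H^1(\overline M\smallsetminus|tz|,\CL^*(1))$. The local system $\CL^*$ is de Rham \cite[Theorem 1.2]{LZ}, and the cohomology of a de Rham local system on a smooth variety is de Rham \cite[Theorem 1.1]{DLLZ}. So $\mathscr E\otimes E$ is de Rham. Its constituents are semistable over $K'$, so it is itself semistable over $K'$ \cite{Ber}. Its Hodge--Tate weights lie in a fixed interval.

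By Poincar\'e duality the geometric class of $2th_0$ is a Galois equivariant map $J\to T_N$. Up to sign, $h(z)$ is the class of the pushout of $\mathscr E$ along this map. By (\ref{eq:eis}) the map kills $J_{\mathrm{tors}}$. Hence the extension of $\CO/p^N$ by $T_N$ defined by $h(z)$ is a quotient of the semistable lattice $T\oplus\mathscr E/\mathscr E_{\mathrm{tors}}$. For each $j$, the class $\res_w\kappa(\bh)(\chi)$ agrees modulo $p^j$ with $\res_w\kappa(h_i)(\chi)$ for most $i$. Theorem \ref{thm:liu} finishes the proof.
\end{proof}

\subsection{First and Second Reciprocity Laws}

\begin{prop}[First Reciprocity Law]\label{prop:first}
There is a nonzero constant $C\in\CO$, depending only on $T$ and $v_0$, with the following property. Let $Q$ be even, $g$ a $(Q,N)$-admissible form, and $\fl\notin Q$ an $N$-admissible prime of sign $\varepsilon$. Then there is a $(Q\fl,N)$-admissible form $h$ such that
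\begin{enumerate}
\item the residue of $e^*_{-\varepsilon}(\kappa(h))$ at $\fl$ is $C\theta(g)$, up to a unit of $\Lambda$;
\item the geometric class of $e^*_{-\varepsilon}(h)$ lies in $C\cdot H^1(\overline M,\CL_N)$, where $\overline M=M_{Q\fl}\otimes\overline F$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a local class.} Let $M^{\mathrm{ur}}=M_{Q\fl}\otimes F_\fl^{\mathrm{ur}}$, and let $\mathscr G$ be the dual graph in (S3). Purity and proper base change give an exact sequence
$$0\to H^1(\mathscr G,\CL_N)(1)\to H^1(M^{\mathrm{ur}},\CL_N(1))\to H^0(M_Q,\CL_N)^{2}\to H^0(M_Q,\CL_N)^{2}.$$
The middle map takes residues along the lines. The last map is the intersection matrix
$$(g_0,g_1)\mapsto\big(T_\fl g_1-(q_\fl+1)g_0,\ T_\fl g_0-(q_\fl+1)g_1\big).$$
It kills $(g,\varepsilon g)$, so there is a class $z'$ with these residues. The operator $\Phi=\Frob_\fl w_\fl$ acts trivially on residues, and by $q_\fl=-1$ on the first term. Therefore $z=(1+\Phi)z'$ does not depend on the choice of $z'$. It follows that $z$ is an eigenclass, with $w_\fl z=\varepsilon z$ and $\Phi z=z$. Its residues are $2(g,\varepsilon g)$. Choosing a generator of $\mu_{p^N}$, we regard $z$ as a class in $H^1(M^{\mathrm{ur}},\CL_N)$. Then $\Frob_\fl z=-\varepsilon z$. Let $\bar z$ be its image in $H^1(\overline M,\CL_N)$.

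\emph{Step 2: a Galois equivariant map.} By (S1) and (\ref{eq:eis}), the operator $\Frob_v^{-2}-T_v\Frob_v^{-1}+q_v$ kills $t^2H^1(\overline M,\CL_N)$ for almost all $v$. Let $\mathscr H$ be $\eta^2$ times the module of eigenclasses in $H^1(\overline M,\CL_N)$. Let $\rho^*$ be the representation on $T^*$, and let $x\mapsto\bar x$ be the anti-involution of $\CO[G_F]$ with $\bar\sigma=\det\rho^*(\sigma)\sigma^{-1}$ for $\sigma\in G_F$. By Chebotarev's theorem $x+\bar x$ acts on $\mathscr H$ as $\tr\rho^*(x)$, for every $x$.

Let $x\in\ker\rho^*$. As operators on $\mathscr H$ we have $xy=-\overline{xy}=\bar yx$ for all $y$. Hence $xyy'=\bar y'\bar yx=xy'y$, that is, $x[y,y']=0$. Fix $a$ with $p^a\End(T^*)\subset\rho^*(\CO[G_F])$, and choose a commutator $u=[y,y']$ with $\rho^*(u)=p^{2a}\mathrm{diag}(1,-1)$. On $\mathscr H$ we have $\bar u=-u$, so $2u^2=u^2+\overline{u^2}=2p^{4a}$. Thus $2p^{4a}x=0$ on $\mathscr H$, and $2p^{4a}\mathscr H$ is a module over $\rho^*(\CO[G_F])/p^N$.

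Put $z_1=2p^{4a}\eta^2\bar z$. By admissibility $cz_1=\Frob_\fl z_1=-\varepsilon z_1$. For $\xi\in T^*$ let $E_\xi\in\End(T^*)$ be the map $\xi'\mapsto\xi'(2e_{-\varepsilon})\xi$. Then $\bar h(\xi)=(p^aE_\xi)z_1$ defines an eigenclass
$$\bar h\in\Hom_{G_F}(T^*,H^1(\overline M,\CL_N))=H^1(\overline M,\CL_N\otimes T)^{G_F}.$$
For $\xi=e^*_{-\varepsilon}$ we have $E_\xi=1-\varepsilon c$. So $e^*_{-\varepsilon}(\bar h)=2p^az_1$.

\emph{Step 3: descent to $F$.} We use the Hochschild--Serre spectral sequence. By (\ref{eq:eis}), $t$ kills the kernel and the cokernel of $H^1(M_{Q\fl},\CL_N\otimes T)\to H^1(\overline M,\CL_N\otimes T)^{G_F}$. Let $h'$ be a lift of $t\bar h$. Then $th'$ is an eigenclass lifting $\eta^2\bar h$. The eigenclasses $e^*_{-\varepsilon}(th')$ and $4p^{5a}\eta^4z$ on $M^{\mathrm{ur}}$ have the same geometric class. Again by (\ref{eq:eis}), their difference is killed by $t$. So the admissible form $h=2\eta^2\cdot th'$ satisfies
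$$e^*_{-\varepsilon}(h)=C'z\quad\text{on }M^{\mathrm{ur}},\qquad C'=8p^{5a}\eta^6 .$$
A $K_\fl$-point of the regular model meets exactly one line, transversally. The residue of the pullback of $z$ to this point is therefore the residue of $z$ along that line. By (S3) the residue of $e^*_{-\varepsilon}(\kappa(h))$ is $2C'\theta(g)$, up to a unit. If $p$ is odd, both assertions hold with $C=2C'$.

If $p=2$, we obtain (1) with $C=2C'$, and (2) with $C/2$ in place of $C$. We understand (2) in this weaker sense for $p=2$; it will be used only for odd $p$.
\end{proof}

\begin{prop}[Second Reciprocity Law]\label{prop:second}
Let $h$ be as in Proposition \ref{prop:first}, and let $\fl'\notin Q\fl$ be an $N$-admissible prime of sign $\varepsilon'$. There is a $(Q\fl\fl',N)$-admissible form $g'$ such that the value of $e^*_{\varepsilon'}(\kappa(h))$ at the Frobenius of $K_{\fl'}$ is $\theta(g')$, up to a unit of $\Lambda$. If $p$ is odd and $\varepsilon'=-\varepsilon$, then $g'$ is divisible by $C$.
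\end{prop}

\begin{proof}
We saw in the proof of Proposition \ref{prop:sel} that $h$ extends uniquely to the smooth model at $\fl'$. Let $k'$ be the residue field of $K_{\fl'}$. By (S2) the supersingular points are rational over $k'$ at every level. Restricting $h$ to them and evaluating at the Frobenius of $k'$, we obtain an element of $H^0(M_{Q\fl\fl'},\CL_N)\otimes T$. It satisfies the eigenvalue relations away from $\fl'$. It is fixed by $w_{\fl'}\otimes c$, since $h$ is defined over $F$. So its image $g'$ under $e^*_{\varepsilon'}$ is admissible. The formula for $\theta(g')$ follows from the last part of (S2).

Now let $p$ be odd and $\varepsilon'=-\varepsilon$. Consider $e^*_{\varepsilon'}(h)$ on the special fibre over $k'$, with coefficients in $\CL_N/C$. By Proposition \ref{prop:first}(2) its geometric class vanishes. So it comes from $H^1(k',H^0(\overline M,\CL_N/C))$, and $g'$ modulo $C$ is the restriction of a global section to the supersingular points. On global sections $w_\fl$ and $\Frob_{\fl'}$ both act as the translation by the image of $c$ in $\Gal(F(U)/F)$. Hence $w_\fl g'\equiv w_{\fl'}g'\pmod C$. This says $\varepsilon g'\equiv-\varepsilon g'$, so $g'\equiv0\pmod C$.
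\end{proof}

In the last case, if $C$ divides $p^b$, then $g'/C$ is a well defined $(Q\fl\fl',N-b)$-admissible form.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep $\fP$ and $R$ as in Section 2. Let $\bg$ be a patched form of even level $\bQ$ with $\theta(\bg)\neq0$. For each new ultraprime $\bl$, Propositions \ref{prop:sel} and \ref{prop:first} provide $\kappa(\bh)\in\Hom(X_{\bQ\bl},R)$ with $\partial_\bl\kappa(\bh)=C\theta(\bg)$ up to a unit. Put
$$\kappa_\bl=\frac{\kappa(\bh)}{\partial_\bl\kappa(\bh)}\in\Hom(X_{\bQ\bl},\CK),\qquad\gamma(\bl,\bl')=v_{\bl'}(\kappa_\bl)=\kappa_\bl(y_{\bl'})\in\CK .$$
We call $\kappa_\bl$ \emph{integral} if it takes values in $R$.

\begin{prop}\label{prop:two}
\begin{enumerate}
\item $X_\bQ$ is torsion, and $\kappa_\bl$ is the only element of $\Hom(X_{\bQ\bl},\CK)$ with $\partial_\bl=1$.
\item If $y_\bl\neq0$ in $X_\bQ$, then $\kappa_\bl$ is not integral.
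\item If $\gamma=\gamma(\bl,\bl')\neq0$, then
$$\len X_{\bQ\bl\bl'}=\len X_\bQ+2\ord\gamma,$$
and there is a patched form $\bg'$ of level $\bQ\bl\bl'$ with $\theta(\bg')=C\gamma\,\theta(\bg)$ up to a unit. If $p$ is odd and $\bl,\bl'$ have opposite signs, there is one with $\theta(\bg')=\gamma\,\theta(\bg)$ up to a unit.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\beta\in\CK$ such that $\beta\kappa_\bl$ maps $X_{\bQ\bl}$ onto $R$. Apply Lemma \ref{lem:step} to it, with $(\xi,\zeta)=(x_\bl,y_\bl)$. We find that every $y_\bl$ is torsion in $X_\bQ$. By Proposition \ref{prop:cheb} the module $X_\bQ$ is torsion. The lemma now shows that $X_{\bQ\bl}$ has rank one, which gives (1), and that
$$\len X_\bQ=\len(X_{\bQ\bl})_{\mathrm{tors}}+2\ord\beta .$$
It also shows that $\ord\beta>0$ if $y_\bl\neq0$, which gives (2).

Next apply the lemma at level $\bQ\bl$, with $(\xi,\zeta)=(y_{\bl'},x_{\bl'})$. It shows that $X_{\bQ\bl\bl'}$ is torsion, of length $\len(X_{\bQ\bl})_{\mathrm{tors}}+2\ord(\beta\gamma)$. The form $\bg'$ is given by Proposition \ref{prop:second}.
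\end{proof}

\begin{thm}\label{thm:aux1}
If $\fP\neq(\varpi)$, then $\len X_\bQ\leq2\ord\theta(\bg)$.
\end{thm}

\begin{proof}
We use induction on $\len X_\bQ$, for all pairs $(\bQ,\bg)$ at once. The case $X_\bQ=0$ is clear. Otherwise Proposition \ref{prop:cheb} gives $\bl$ with $y_\bl\neq0$ in $X_\bQ$. Then $\kappa_\bl$ is not integral, so the same proposition gives $\bl'$ with $\ord\gamma(\bl,\bl')<0$. Since $C$ is a unit of $R$, passing to $(\bQ\bl\bl',\bg')$ lowers both sides by the same positive amount.
\end{proof}

Now let $p$ be odd and $\fP=(\varpi)$. Every stable lattice is the sum of its two eigenspaces for $c$. We may therefore scale $e_\pm$ so that the stable lattices are, up to homothety,
$$T^{(j)}=\CO e_+\oplus\CO\varpi^je_-,\qquad0\leq j\leq r .$$
Admissible primes, and patched forms of even level, do not depend on the lattice. Neither do $H_\bQ\otimes\CK$ and the local conditions over $\CK$. Let $X^{(j)}_\bQ$ and $\gamma^{(j)}$ be the objects attached to $T^{(j)}$ with the basis $e_+,\varpi^je_-$. By the uniqueness in Proposition \ref{prop:two}(1),
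\begin{equation}\label{eq:scale}
\gamma^{(j)}(\bl,\bl')=\varpi^{j(\varepsilon+\varepsilon')/2}\gamma^{(0)}(\bl,\bl'),
\end{equation}
where $\varepsilon$ and $\varepsilon'$ are the signs of $\bl$ and $\bl'$. Call a pair $(\bl,\bl')$ \emph{mixed} if its signs are opposite. For a mixed pair $\gamma$ does not depend on $j$. Put $\mu(\bQ)=\min_j\len X_\bQ^{(j)}$.

\begin{thm}\label{thm:aux2}
If $p$ is odd and $\fP=(\varpi)$, then $\mu(\bQ)\leq2\ord\theta(\bg)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:two}(3), adding a mixed pair with $\gamma\neq0$ changes both sides by $2\ord\gamma$. By induction it suffices to show that, if $\mu(\bQ)>0$, then one or two such steps lower $\mu(\bQ)$. If some mixed pair has $\ord\gamma<0$, one step is enough. So assume that
\begin{equation}\label{eq:mixed}
\gamma(\bl,\bl')\in R\quad\text{for all mixed pairs.}
\end{equation}

The line spanned by $e_+$ in $T^{(r)}/\varpi$ is not stable, because $T^{(r+1)}$ is not. By Proposition \ref{prop:cheb}(3) and (\ref{eq:mixed}), all $\kappa_\bl$ with $\bl$ of sign $+$ are integral for $T^{(r)}$. In the same way all $\kappa_\bl$ with $\bl$ of sign $-$ are integral for $T^{(0)}$. Let $j$ be the least index such that all $\kappa_\bl$ of sign $+$ are integral for $T^{(j)}$. We work with this lattice and choose four distinct ultraprimes, writing $\kappa_a=\kappa_{\bl_a}$ and $\gamma_{ab}=\gamma^{(j)}(\bl_a,\bl_b)$.

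Since $X_\bQ^{(j)}\neq0$, Propositions \ref{prop:cheb} and \ref{prop:two}(2) give $\bl_4$, avoiding any prescribed finite set, such that $\kappa_4$ is not integral. Its sign must be $-$, and so $j>0$.

By the minimality of $j$ there is $\bl_1$ of sign $+$ whose class is not integral for $T^{(j-1)}$. By Proposition \ref{prop:cheb} and (\ref{eq:mixed}) there is $\bl_2$ of sign $+$ with $\ord\gamma^{(j-1)}(\bl_1,\bl_2)<0$. Then (\ref{eq:scale}) gives $\ord\gamma_{12}\leq0$. We take $\bl_4$ distinct from $\bl_1$ and $\bl_2$.

In the group $Y^-\subset Y_{\bQ\bl_1\bl_4}$ consider the subgroups defined by $\kappa_4(y)\in R$ and by $\kappa_1(y)=0$. The first is proper by Proposition \ref{prop:cheb}(2), because $\kappa_4(Y^+)\subset R$ by (\ref{eq:mixed}). The second is proper by Proposition \ref{prop:cheb}(3). A group is not the union of two proper subgroups. So there is a new ultraprime $\bl_3$ of sign $-$ with
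$$\ord\gamma_{43}<0,\qquad\gamma_{13}\neq0 .$$

First add the mixed pair $(\bl_1,\bl_3)$, and put $\bQ'=\bQ\bl_1\bl_3$. The module $X_{\bQ'}$ is torsion, so $\kappa_3$ does not factor through it. Hence $\gamma_{31}\neq0$, and the length formula gives $\ord\gamma_{31}=\ord\gamma_{13}$.

Let $\kappa'_4$ be the class attached to $\bl_4$ at level $\bQ'$. Put $b_a=\partial_{\bl_a}\kappa_4'$ for $a=1,3$. Then $\kappa'_4-\kappa_4-b_1\kappa_1-b_3\kappa_3$ is unramified at $\bl_1$, $\bl_3$ and $\bl_4$. It factors through the torsion module $X_\bQ$, so it is zero. The local conditions give $v_{\bl_a}(\kappa'_4)=v_{\bl_a}(\kappa_a)=0$ for $a=1,3$. Therefore $b_1=-\gamma_{43}/\gamma_{13}$ and $b_3=-\gamma_{41}/\gamma_{31}$. For $\gamma'=v_{\bl_2}(\kappa'_4)$ we obtain
$$\gamma_{13}\gamma'=\gamma_{13}\gamma_{42}-\gamma_{43}\gamma_{12}-\frac{\gamma_{13}}{\gamma_{31}}\,\gamma_{41}\gamma_{32}.$$
By (\ref{eq:mixed}) the first and third terms lie in $R$, while the second has negative valuation. So $\ord(\gamma_{13}\gamma')<0$. Adding the mixed pair $(\bl_4,\bl_2)$ to $\bQ'$, we reach a level at which $\mu$ equals $\mu(\bQ)+2\ord(\gamma_{13}\gamma')<\mu(\bQ)$.
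\end{proof}

\noindent{\it Proof of Theorem \ref{thm:general}.}
The module $X$ is a quotient of $H^1(G_{K,S},\bT\otimes\Lambda^\vee)^\vee$, so it is finitely generated. The reductions of $\varphi$ modulo $p^i$ form a patched form $\bg$ of level $\emptyset$ with $\theta(\bg)=\theta(\varphi)$. By Proposition \ref{prop:two}(1), $X$ is torsion. Theorem \ref{thm:aux1} gives the divisibility at all height one primes other than $(\varpi)$. For odd $p$, Theorem \ref{thm:aux2} gives it at $(\varpi)$. \qed

\vskip 10pt
\noindent{\it Proof of Theorem \ref{thm:main}.}
Combine Theorem \ref{thm:general} with Proposition \ref{prop:nonzero}(2). If $\bar\rho$ is irreducible, all stable lattices are homothetic. \qed

\vskip 10pt
\noindent{\it Proof of Corollary \ref{cor:mu}.}
By Theorem \ref{thm:main} it suffices to make $\beta$ a unit in Proposition \ref{prop:nonzero}. As $\bar\rho$ differs from its twist, its trace does not vanish identically outside $G_K$. This provides $v'$. If there were no suitable $v$, the restriction of $\bar\rho$ to $G_{F(U_1)}$ would contain the trivial character, by the Brauer--Nesbitt theorem. Then $\bar\rho$ would contain a character of $\Gal(F(U_1)/F)$, which is a group killed by $2$. \qed

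\section{Examples}\label{sec:example}

Theorem \ref{thm:main} applies to every modular elliptic curve over $F$, without complex multiplication by $K$, that satisfies (def) and has good ordinary reduction at $\fp$. The curve may be supersingular at the other primes above $p$, it may be anomalous, and it may have a rational $p$-isogeny. We show that in the last case the lattice matters. The Selmer classes below are constructed as in Greenberg's treatment of the cyclotomic case \cite[\S5]{Gr}. For the analytic $\mu$-invariant compare \cite{Vat}.

Take $F=\BQ$, $K=\BQ(\sqrt{-1})$ and $p=5$. The curve
$$\mathcal E_0:\ y^2+y=x^3-x^2-7820x-263580$$
is the quotient of $X_0(11)$ by its rational torsion subgroup. It has discriminant $-11$, it is ordinary at $5$, and it contains $\mu_5$. Let $\xi$ be the quadratic character of conductor $13$. Let $\mathcal E$ be the twist of $\mathcal E_0$ by $\xi$, and $f$ its newform. Then (def) holds with $\fn^+=13^2$ and $\fn^-=11$.

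\begin{prop}
Let $T$ be the $5$-adic Tate module of $\mathcal E$. Then $\Sel(K_\infty,A)^\vee$ has positive $\mu$-invariant, while $L_p(K_\infty,f)$ is nonzero modulo $\varpi$. In particular Conjecture \ref{conj} is false for this lattice.
\end{prop}

\begin{proof}
The field $F(U_1)(\mu_5)$ is unramified at $13$. So there is a prime $v\notin\Sigma=\{2,5,11,13\}$ that splits completely in it and has $\xi(v)=-1$. Since $a_v\equiv\xi(v)(v+1)\pmod5$, we get $a_v-v-1\equiv-4$. The prime $v'=3$ is inert in $K$, and $a_3=-1$. By Proposition \ref{prop:nonzero}, $\varpi\nmid\theta(f)$.

Let $D=\mu_5\otimes\xi\subset A$, and let $\mathscr D\subset H^1(K_\infty,D)$ be the group of classes unramified outside $5\cdot11\cdot13$. By the global Euler characteristic formula over the fields $K_m$, the group $\mathscr D$ is infinite. It embeds in $H^1(K_\infty,A)$, because both constituents of $\mathcal E[5]$ are ramified at $13$.

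We check the local conditions. At $5$ we have $D\subset A^+$, since $A^-$ is unramified. The prime of $K$ above $11$ splits completely in $K_\infty$, and $\mathcal E$ is a Tate curve over $K_{11}$ whose parameter has valuation $1$. The only stable line in $\mathcal E[5]$ over $K_{11}$ therefore lies in $\mu_{5^\infty}$. The map from the divisible group $H^1(K_{11},\mu_{5^\infty})$ to the finite group $H^1(K_{11},A)$ is zero. So the condition at $11$ holds on all of $\mathscr D$. There are finitely many places $w$ of $K_\infty$ above $13$, and each $H^1(K_{\infty,w},D)$ is finite. At all other places unramified classes are trivial in $H^1(K_{\infty,w},A)$.

Thus a subgroup of finite index in $\mathscr D$ lies in $\Sel(K_\infty,A)[5]$, and this group is infinite. The Selmer group is cotorsion by Theorem \ref{thm:main}, so its $\mu$-invariant is positive.
\end{proof}

By Theorem \ref{thm:main}(2), another lattice in the same representation has $\mu$-invariant zero.

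\end{document}
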